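# Separately global solutions for large-strain damage without second gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoli, Kružík and Pelech proved the existence of separately global solutions for a rate-independent damage model with an Eulerian damage gradient. Their energy must control $\nabla^2y$ in $L^p$ with $p>3$. We prove existence for polyconvex materials with no higher-order term, and for gradient-polyconvex materials, a case they left open. Our solutions are measurable, are stable at every positive time, and satisfy the energy equality away from finitely many instants. We also prove convergence of the unregularized staggered scheme, in particular for a class of polyconvex materials with Eulerian coupling and no higher-order term.

## 1. Introduction

### Known results

Separately global solutions were introduced by Davoli, Kružík and Pelech [8], extending Roubíček's theory for separately convex energies [22]. To our knowledge, the best large-strain result on them is still [8, Theorem 2.4] (we use the arXiv numbering). It concerns the energy

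$$\int_\Omega \gamma(z)W(\nabla y,\nabla^2y)+\phi\big((\nabla y)^{-\top}\nabla z\big)\,dx-\ell(t,y,z).$$

There $W$ is comparable to $|\nabla y|^p+(\det\nabla y)^{-s}+|\nabla^2y|^p$ with $p>3$ and $s\ge 3p/(p-3)$, and $\phi$ is strictly convex with growth $\alpha>3$. The solution is a limit of a staggered scheme with an extra regularizing term. The deformation is minimal only for almost every time and is not known to be measurable. Only an energy inequality is obtained.

For polyconvex materials, [8, Lemmas 3.4–3.5] solve only the time-discrete problems, and control of $\nabla^2y$ is described as necessary for the limit passage. The extension to the gradient-polyconvex materials of [5] is posed as an open question in [8, Section 4].

Related results treat other models or solution concepts. Staggered schemes have been analysed at small strain [2, 3, 15], and at finite strain with viscous damage [24]. Energetic solutions are known for finite-strain damage with a Lagrangian gradient [17, 23], and for Eulerian–Lagrangian magnetoelasticity [6, 16].

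### What is new

**Theorem 1** removes the second gradient. It covers polyconvex materials with the coupling and exponents for which [8] has only discrete solutions. It also covers gradient-polyconvex and second-gradient materials, with any exponent above $1$ for the higher-order term and no uniform lower bound on the Jacobian. The conclusions are stronger as well: measurability, stability at all positive times, and energy equality away from finitely many times.

**Theorem 2** proves convergence of the staggered scheme itself, without regularization. It includes the model of [8], with $\alpha>3$ lowered to $\alpha>1$ when the dissipation is finite. It also includes gradient-polyconvex materials and, under an explicit weak-coupling condition, polyconvex materials with Eulerian coupling.

Every energetic solution is separately global, so existence alone says little about the timing of jumps. For this reason Theorem 1 also restricts when and where the solution may jump. Section 7 lists what we do not prove.

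## 2. Setting and results

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and $GL_+=\{F\in\mathbb R^{3\times3}:\det F>0\}$. Matrix norms are Frobenius norms. Fix $p\ge2$, $q\ge p/(p-1)$, $\rho>1$, $s>0$, $\kappa>1$, and put

$$g(F)=|F|^p+|\operatorname{cof}F|^q+(\det F)^\rho+(\det F)^{-s}.$$

### Elastic energy

The elastic density $w[y]=W(\nabla y,\mathcal Dy)$ is of one of three types.

- **(P) Polyconvex.** There is no argument $\mathcal Dy$, and $W(F)=h(F,\operatorname{cof}F,\det F)$ with $h:\mathbb R^{19}\to[0,\infty]$ convex and lower semicontinuous (lsc).
- **(G) Gradient polyconvex.** $\mathcal Dy=\nabla\operatorname{cof}\nabla y$, or $\mathcal Dy=(\nabla\operatorname{cof}\nabla y,\nabla\det\nabla y)$.
- **(S) Second gradient.** $\mathcal Dy=\nabla^2y$.

In (G) and (S), $W:GL_+\times\mathbb R^m\to[0,\infty]$ is lsc and convex in its second argument. We always assume

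$$W(F,G)\ge c\,(g(F)+|G|^\kappa)-C,$$

with $G$ omitted in case (P). No upper bound is required.

Let $Y$ consist of all $y\in W^{1,p}(\Omega;\mathbb R^3)$ such that $\det\nabla y>0$ a.e., $\mathcal Dy\in L^\kappa$, $w[y]\in L^1$, and

$$\int_\Omega\psi(y)\det\nabla y\,dx\le\int_{\mathbb R^3}\psi\qquad\text{for all }0\le\psi\in C_c(\mathbb R^3).\tag{2.1}$$

By the area formula, (2.1) expresses almost-everywhere injectivity [12]. For $p>3$ it is the Ciarlet–Nečas condition used in [8]. A fixed Dirichlet condition may be included in $Y$.

### Damage energy

Let $Z=\{z\in W^{1,1}(\Omega):0\le z\le1\}$. Let $\gamma\in C([0,1])$ with $\gamma_0:=\min\gamma>0$. For $u=(y,z)\in Y\times Z$, put

$$U(u)=\int_\Omega\gamma(z)w[y]\,dx+D(y,z),\qquad D(y,z)=\int_\Omega\Phi(\nabla y,\nabla z)\,dx.$$

We assume:

- **(D1)** $\Phi:GL_+\times\mathbb R^3\to[0,\infty)$ is continuous, $\Phi(F,\cdot)$ is convex, and $\Phi(F,0)\le Cg(F)$.
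- **(D2)** For some $r>1$, $\|\nabla z\|_r$ is bounded on each sublevel of $U$.
- **(D3)** In case (P) only: $\Phi(F,\xi)=\Psi(\xi,\operatorname{cof}F\,\xi,\det F)$ with $\Psi:\mathbb R^7\to[0,\infty]$ convex and lsc. If $\Psi$ depends on its second argument, then $1/q+1/r\le1$.

The main examples use a convex $\phi\ge0$ with $c|\xi|^\alpha-C\le\phi(\xi)\le C(1+|\xi|^\alpha)$, where $\alpha>1$. Hölder's inequality gives (D2) with the following $r$, provided $r>1$.

| Density | $1/r$ |
|---|---|
| $\Phi_0=\phi(\xi)$ | $1/\alpha$ |
| $\Phi_1=\phi(F^{-\top}\xi)$ | $1/\alpha+1/p$ |
| $\Phi_2=\phi(\operatorname{cof}F\,\xi)$ | $1/\alpha+1/p+1/s$ |
| $\Phi_3=\det F\,\phi(F^{-\top}\xi)$ | $1/\alpha+1/p+1/(\alpha s)$ |

The paper [8] uses $\Phi_1$ for second-gradient materials. For polyconvex materials it uses $\Phi_2$, under exactly the condition $1/q+1/r\le1$. The density $\Phi_3$ is the pull-back of $\int_{y(\Omega)}\phi(\nabla\zeta)$, where $z=\zeta\circ y$. The densities $\Phi_0,\Phi_2,\Phi_3$ have the convex form in (D3), and so does $\Phi_1=\Phi_2$ for incompressible materials.

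Give $Q=\{U<\infty\}$ the $L^1\times L^1$ metric. Call a subset of $Q$ *bounded* if $U(y,z)+\|y\|_1$ is bounded on it.

### Loading and dissipation

Set $E(t,u)=U(u)-\ell(t,u)$ on $[0,T]\times Q$, and $E=\infty$ for $u\notin Q$. We assume:

- **(L1)** The sublevels of $E(0,\cdot)$ are bounded, and $E\ge1$ (a normalization).
- **(L2)** Each $\ell(\cdot,u)$ is absolutely continuous, and is differentiable outside a Borel null set $N$ independent of $u$. The power $P=\partial_tE$, set to zero on $N$, satisfies $|P(t,u)|\le\lambda(t)E(t,u)$ with $\lambda\in L^1(0,T)$.
- **(L3)** $\ell(t,\cdot)$ and $P(t,\cdot)$ are continuous on bounded sets.

Condition (L3) replaces the combination of strong continuity and weak semicontinuity assumptions in [8]. All three conditions hold for the loads in [8, (1.2)] with a soft device on a boundary part of positive area. It suffices that the forces and boundary data be $W^{1,1}$ in time with values in $L^2$, and that the pressure and its time derivative be bounded and continuous.

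Let $R_0:L^1(\Omega)\to[0,\infty)$ be continuous, convex and positively 1-homogeneous, with $R_0(v)\ge c\|v\|_1$. The dissipation $R$ is either

- *finite*: $R=R_0$; or
- *irreversible*: $R(v)=R_0(v)$ if $v\le0$ a.e., and $R(v)=\infty$ otherwise.

Write $\operatorname{Diss}(z;[t_1,t_2])$ for the supremum of $\sum_jR(z(\sigma_j)-z(\sigma_{j-1}))$ over partitions of $[t_1,t_2]$. Put $I(t,z)=\inf_yE(t,y,z)$.

**Definition.** A state $u=(y,z)\in Q$ is *separately stable* at time $t$ if

$$E(t,u)=I(t,z),\qquad E(t,u)\le E(t,y,\tilde z)+R(\tilde z-z)\quad\text{for all }\tilde z\in Z.$$

The second condition is *semistability*. A *separately global solution* is a Borel map $u:[0,T]\to Q$ with bounded range that is separately stable at every $t\in(0,T]$ and satisfies, for all $0\le t_1<t_2\le T$,

$$E(t_2,u(t_2))+\operatorname{Diss}(z;[t_1,t_2])\le E(t_1,u(t_1))+\int_{t_1}^{t_2}P(t,u(t))\,dt.\tag{2.2}$$

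This strengthens [8, Definition 1], which requires these conditions only almost everywhere and does not require measurability.

### Main results

Call $u$ *$\varepsilon$-stable* at time $t$ if $E(t,u)\le E(t,\tilde u)+R(\tilde z-z)$ for all $\tilde u=(\tilde y,\tilde z)$ with $\|\tilde z-z\|_1<\varepsilon$.

**Theorem 1.** *Let the material be of type (P), (G) or (S). Assume, as in [8], that $E(t,y,\cdot)$ is convex. If $R$ is irreversible, assume $r>3$. For every $u_0=(y_0,z_0)\in Q$ and every $\varepsilon>0$, there is a separately global solution with $u(0)=u_0$, with $z$ left-continuous in $L^1$, and with the following properties.*

*(i) $u(t)$ is $\varepsilon$-stable at every $t\in(0,T]$.*

*(ii) There is a set $\Sigma$ of at most $1+C/\varepsilon$ times, with $C$ independent of $\varepsilon$, such that (2.2) is an equality whenever $[t_1,t_2)\cap\Sigma=\emptyset$.*

*(iii) For each $t\in[0,T)$ there is a finite chain $z(t)=\zeta_0,\dots,\zeta_M=z(t+)$ such that, for $1\le j\le M$,*

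$$\|\zeta_j-\zeta_{j-1}\|_1\le\varepsilon,\qquad I(t,\zeta_j)+\sum_{l=1}^jR(\zeta_l-\zeta_{l-1})\le E(t,u(t)).$$

*(iv) Suppose that, for each $t\in(0,t_*]$, $z_0$ is the only minimizer of $I(t,\cdot)+R(\cdot-z_0)$ in the closed $L^1$-ball of radius $\varepsilon$ about $z_0$. Then $z\equiv z_0$ on $[0,t_*]$.*

By (iii), jumps do not cross energy barriers wider than $\varepsilon$, and $\varepsilon$ may be chosen arbitrarily small.

For example, with $R$ finite, the theorem covers $W=|F|^6+|\operatorname{cof}F|^6+(\det F)^2+(\det F)^{-3}$ together with the Eulerian Dirichlet integral $\int_{y(\Omega)}|\nabla\zeta|^2$.

Now let $\tau_k=kT/n$ and $u^0=u_0$. The *staggered scheme* is

$$y^k\in\operatorname{argmin}E(\tau_k,\cdot,z^{k-1}),\qquad z^k\in\operatorname{argmin}\big[E(\tau_k,y^k,\cdot)+R(\cdot-z^{k-1})\big].\tag{2.3}$$

For any discrete sequence $(u^k)$, let $u_n=(y_n,z_n)$ be the interpolant equal to $u^k$ on $[\tau_k,\tau_{k+1})\cap[0,T]$. We use the following condition:

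- **(HK)** The material is of type (G) or (S), $\kappa>3$, and $s\ge3\kappa/(\kappa-3)$. If $\mathcal Dy=\nabla\operatorname{cof}\nabla y$ alone, then $s\ge6\kappa/(\kappa-3)$.

**Theorem 2.** *Assume one of the following.*

*(a) The material is of any of the three types, and $\Phi=\Phi_0$.*

*(b) (HK) holds, $\Phi\in\{\Phi_1,\Phi_2,\Phi_3\}$, and $\phi$ is strictly convex.*

*(c) The material is of type (P), with $q\ge4/3$. With $X(F)=\operatorname{cof}F$ or $X(F)=\operatorname{cof}F/\sqrt{\det F}$, we have*

$$W=W_0+a|X|^4,\qquad\Phi(F,\xi)=\eta|X(F)\xi|^2+b|\xi|^4,\qquad4\eta^2<ab\gamma_0.$$

*Here $W_0\ge0$ is polyconvex as in (P), and $a,b,\eta>0$. In this case put $\alpha=4$.*

*If $R$ is irreversible, assume $\alpha>3$. Then (2.3) is solvable for every $u_0\in Q$. For any choice of discrete solutions, there are a subsequence and a separately global solution $u$ with $u(0)=u_0$ such that:*

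- *$z_n(t)\to z(t)$ in $L^1$ for all but countably many $t$;*
- *$u(t)$ is a cluster point of $(u_n(t))$ for almost every $t$;*
- *$E(t,u_n(t))\to E(t,u(t))$ for all but countably many $t$.*

*In case (a) with $R$ irreversible and $1<\alpha\le3$, the same holds, except that we claim (2.2) only for $t_1=0$ and do not claim convergence of the energies.*

The model of [8] is case (b) with type (S), $\kappa=p$ and $\Phi=\Phi_1$. The last assertion covers irreversible Ambrosio–Tortorelli type models with polyconvex elasticity.

## 3. Preliminaries

We use two classical results.

*Weak continuity of minors* ([4], [7, Theorem 7.6-1]). Suppose $y_n\rightharpoonup y$ in $W^{1,p}$, and the cofactors and determinants are bounded in $L^q$ and $L^\rho$. With our exponents, they converge weakly to $\operatorname{cof}\nabla y$ and $\det\nabla y$.

*Ioffe's theorem* [14]. Let $f\ge0$ be lsc and convex in its second argument. If $v_n\to v$ and $\xi_n\rightharpoonup\xi$ in $L^1$, then $\int f(v,\xi)\le\liminf\int f(v_n,\xi_n)$. We extend integrands by zero for $F\notin GL_+$, which preserves these hypotheses.

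**Lemma 3.** *Every bounded sequence has a subsequence converging in $Q$. If a bounded sequence $(y_n,z_n)$ converges to $(y,z)$, then $\nabla z_n$ and all minors of $\nabla y_n$ converge weakly to the corresponding quantities for $(y,z)$. Moreover,*

$$\int\omega\,w[y]\le\liminf\int\omega_nw[y_n],\qquad D(y,z)\le\liminf D(y_n,z_n)\tag{3.1}$$

*whenever $0\le\omega_n\le C$ and $\omega_n\to\omega$ in measure.*

*Proof.* Along a subsequence, $y_n\rightharpoonup y$ in $W^{1,p}$ and $z_n\rightharpoonup z$ in $W^{1,r}$. Both converge strongly in $L^1$, and the minors converge weakly. Convexity of $J\mapsto J^{-s}$, extended by $\infty$ for $J\le0$, gives $\det\nabla y>0$ a.e. Condition (2.1) passes to the limit because $\psi(y_n)\to\psi(y)$ in $L^{\rho'}$. It remains to prove (3.1), which also gives $(y,z)\in Q$.

*Types (G) and (S).* We have $\mathcal Dy_n\rightharpoonup\mathcal Dy$ in $L^\kappa$. By Rellich's theorem, $\nabla y_n$ converges in measure in case (S), and $\operatorname{cof}\nabla y_n$ does so in case (G). The cofactor map is a homeomorphism of $GL_+$, with inverse $H\mapsto\sqrt{\det H}\,H^{-\top}$. Hence in both cases $\nabla y_n\to\nabla y$ in measure, and so in $L^1$. Ioffe's theorem gives both inequalities.

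*Type (P).* The first inequality is Ioffe's theorem for the integrand $\omega h$.

For the second, suppose $1/q+1/r\le1$. The Piola identity $\operatorname{Div}\operatorname{cof}\nabla y_n=0$ can then be tested with $z_n\chi$ for $\chi\in C_c^\infty(\Omega)$. The same is true for $(y,z)$. Since $z_n\to z$ in $L^{q'}$,

$$\operatorname{cof}\nabla y_n\nabla z_n=\operatorname{Div}(z_n\operatorname{cof}\nabla y_n)\to\operatorname{Div}(z\operatorname{cof}\nabla y)=\operatorname{cof}\nabla y\nabla z$$

in distributions.

Thus, under (D3), the vector $v_n$ of arguments on which $\Psi$ depends converges in distributions to the corresponding $v\in L^1$. For a fixed mollifier, the mollifications $v_n^\delta$ converge pointwise to $v^\delta$. For $\Omega'\Subset\Omega$ and small $\delta$, Fatou's lemma and Jensen's inequality give

$$\int_{\Omega'}\Psi(v^\delta)\le\liminf\int_\Omega\Psi(v_n).$$

Let $\delta\to0$, using Fatou's lemma again, and then let $\Omega'\uparrow\Omega$. ∎

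Put $\Lambda(t)=\int_0^t\lambda$. Gronwall's lemma gives

$$E(t,u)\le e^{|\Lambda(t)-\Lambda(\sigma)|}E(\sigma,u),\tag{3.2}$$

and the same estimate holds for $I$. By Lemma 3 and (L1)–(L3), each $E(t,\cdot)$ has compact sublevels. On bounded sets, $E$ is bounded, equicontinuous in time and jointly lsc; also $\ell$ is jointly continuous and $|P|\le C\lambda$. In particular, (2.3) is solvable by the direct method.

The next lemma is due to Healey and Krömer [13]; see [5] for type (G). We recall the short proof.

**Lemma 4.** *Under (HK), the gradients of all $y\in Y$ with $\int w[y]\le C$ are equicontinuous and take values in one compact subset of $GL_+$. Each such $y$ is injective in $\Omega$.*

*Proof.* Let $\beta=1-3/\kappa$. By the Poincaré and Morrey inequalities, $\nabla y$ in case (S), and $\operatorname{cof}\nabla y$ in case (G), is bounded in $C^{0,\beta}(\overline\Omega)$.

Put $v=\det\nabla y$, or $v=(\det\nabla y)^2=\det\operatorname{cof}\nabla y$ if only the cofactor gradient is controlled. Then $v$ is bounded in $C^{0,\beta}$, and $\int v^{-3/\beta}\le C$. For each $x_0\in\overline\Omega$ it follows that

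$$\int_\Omega\big(v(x_0)+C|x-x_0|^\beta\big)^{-3/\beta}dx\le C.$$

The domain has the uniform cone property, and $|x|^{-3}$ is not integrable on a cone with vertex $0$. Hence $v(x_0)\ge c>0$. This proves the first assertion; in case (G), invert the cofactor map.

Finally, $y$ is a local diffeomorphism. If it were not injective, it would cover an open set twice, contradicting (2.1). ∎

In particular, (D2) holds with $r=\alpha$ in every case of Theorem 2.

The following truncation comes from [17].

**Lemma 5.** *Assume that $R$ is finite or $r>3$. Let $(y_n,z_n)\to(y,z)$ be a bounded sequence, and let $\tilde z\in Z$ satisfy $R(\tilde z-z)<\infty$. There are numbers $0\le\beta_n\to0$ such that $\tilde z_n=(\tilde z-\beta_n)^+$ satisfies*

$$R(\tilde z_n-z_n)\to R(\tilde z-z),\qquad U(\tilde y,\tilde z_n)\to U(\tilde y,\tilde z)\quad\text{whenever }(\tilde y,\tilde z)\in Q.$$

*If $\tilde z\in W^{1,\alpha}$, then also $\tilde z_n\to\tilde z$ in $W^{1,\alpha}$.*

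*Proof.* For finite $R$, take $\beta_n=0$. Otherwise take $\beta_n=\|z_n-z\|_\infty$, which tends to zero since $r>3$. Then $\tilde z\le z$ implies $\tilde z_n\le z_n$, and the continuity of $R_0$ applies.

We have $\nabla\tilde z_n=\mathbf 1_{\{\tilde z>\beta_n\}}\nabla\tilde z$, and $\nabla\tilde z=0$ a.e. on $\{\tilde z=0\}$. The remaining claims follow from (D1) and dominated convergence. ∎

## 4. From discrete to continuous time

Consider, for each $n$, states $u^0=u_0,u^1,\dots,u^n$ with

$$d_k:=E(\tau_k,u^{k-1})-E(\tau_k,u^k)-R(z^k-z^{k-1})\ge0.\tag{4.1}$$

Put $e_n(t)=E(t,u_n(t))$, $\theta_n(t)=P(t,u_n(t))$ and $V_n(t)=\operatorname{Diss}(z_n;[0,t])$. The function

$$m_n(t):=e_n(t)+V_n(t)-\int_0^t\theta_n=E(0,u_0)-\sum_{0<\tau_k\le t}d_k\tag{4.2}$$

is nonincreasing. By (3.2) and (4.1), $e_n(t)\le e^{\Lambda(t)}E(0,u_0)$. All discrete states therefore lie in the compact set

$$K=\{u:E(0,u)\le e^{2\Lambda(T)}E(0,u_0)\}.$$

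Moreover,

$$|\theta_n|\le C\lambda,\qquad V_n(T)+\sum_kd_k\le C,\tag{4.3}$$

where $C$ depends only on the data.

Suppose we are given sets $S_\delta\subset[0,T]\times K$, for $\delta\ge0$, such that every element of $S_0$ is separately stable. Consider three properties.

- **(H1)** $(\tau_k,u^k)\in S_{\delta_k}$ for $1\le k<n$, where $\sum_k\delta_k$ is bounded independently of $n$.
- **(H2)** If $(\sigma_j,v_j)\in S_{\delta_j}$, $\delta_j\to0$ and $(\sigma_j,v_j)\to(t,v)$, then $(t,v)\in S_0$.
- **(H3)** In the situation of (H2), $E(\sigma_j,v_j)\to E(t,v)$.

**Proposition 6.** *Assume (H1) and (H2). There are a subsequence and a Borel map $u:[0,T]\to K$ such that:*

- *$u(0)=u_0$, $z$ is left-continuous, and $(t,u(t))\in S_0$ for all $t>0$;*
- *$z_n(t)\to z(t)$ outside a countable set, and $u(t)$ is a cluster point of $(u_n(t))$ for a.e. $t$;*
- *(2.2) holds for $t_1=0$.*

*If (H3) also holds, then (2.2) holds for all $t_1<t_2$. In that case $E(t,u(t))$ is left-continuous and equals $\lim e_n(t)$ outside a countable set.*

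*Proof.* **Step 1: compactness.** We use (4.3), Helly's theorem and the Dunford–Pettis theorem. Along a subsequence, $z_n\to\hat z$, $V_n\to V$ and $m_n\to m$ pointwise on $[0,T]$, and $\theta_n\rightharpoonup\theta$ in $L^1(0,T)$. Hence

$$e_n(t)\to e(t):=m(t)-V(t)+\int_0^t\theta.$$

The functions $\hat z$ and $e$ have bounded variation. Define $z(t)=\hat z(t-)$. Here and below, a left limit at $0$ means the value at $0$.

The step function equal to $\delta_k$ on $[\tau_k,\tau_{k+1})$, and to zero before $\tau_1$, tends to zero in $L^1(0,T)$ by (H1). Passing to a further subsequence, it tends to zero on a Borel set $\mathcal T\subset(0,T)$ of full measure. Remove from $\mathcal T$ the countably many discontinuities of $\hat z$ and $e$.

**Step 2: stable states at every time.** For $t\in\mathcal T$, let $\mathcal A(t)$ be the set of cluster points of $(u_n(t))$. It is nonempty and compact. By (H2), each $v\in\mathcal A(t)$ satisfies $(t,v)\in S_0$, and its damage component is $z(t)$. Separate stability and lower semicontinuity give

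$$E(t,v)=I(t,z(t))\le e(t-),\quad\text{with equality under (H3).}\tag{4.4}$$

For $t\in(0,T]\setminus\mathcal T$, let $\mathcal A(t)$ be the set of all $v=(y,z(t))$ with $(t,v)\in S_0$. It is compact, because $S_0$ is closed by (H2).

Choose $\sigma_j\uparrow t$ in $\mathcal T$ and $v_j\in\mathcal A(\sigma_j)$. By (H2), every cluster point $v$ of $(v_j)$ belongs to $\mathcal A(t)$. Passing to the limit in (4.4) shows that (4.4) holds for this $v$ at time $t$. It then holds throughout $\mathcal A(t)$, since all its elements have energy $I(t,z(t))$.

**Step 3: measurable selection.** For fixed $v\in K$, the function $t\mapsto\operatorname{dist}(v,\mathcal A(t))$ is Borel. On $\mathcal T$ it equals $\liminf_n\operatorname{dist}(v,u_n(t))$. Off $\mathcal T$ it is the composition of $t\mapsto(t,z(t))$ with

$$(t,\zeta)\mapsto\inf\{\operatorname{dist}(v,(y,\zeta)):(t,y,\zeta)\in S_0\},$$

which is lsc because $S_0$ is compact.

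The power $P$ is Borel in $t$ and continuous on $K$. Under these conditions, the measurable maximum theorem [1, Theorems 18.5 and 18.19] gives a Borel map $u$ such that $u(t)$ maximizes $P(t,\cdot)$ over $\mathcal A(t)$. Set $u(0)=u_0$. Selecting by maximal power follows [10]; see also [18].

For $t\in\mathcal T$, compactness gives $\limsup_n\theta_n(t)\le P(t,u(t))$. By (4.3) and Fatou's lemma on arbitrary Borel sets of times,

$$\theta(t)\le P(t,u(t))\quad\text{for a.e. }t.\tag{4.5}$$

**Step 4: energy inequality.** Subadditivity and lower semicontinuity of $R$ give $R(z(t)-z(\sigma))\le V(t-)-V(\sigma-)$ for $\sigma<t$. Thus

$$\operatorname{Diss}(z;[t_1,t_2])\le V(t_2-)-V(t_1-).$$

Since $m$ is nonincreasing,

$$e(t_2-)+\operatorname{Diss}(z;[t_1,t_2])\le e(t_1-)+\int_{t_1}^{t_2}\theta.$$

The remaining claims follow from (4.4), (4.5) and $e(0)=E(0,u_0)$. ∎

## 5. Proof of Theorem 1

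We minimize globally in $y$ and locally in $z$:

$$u^k\in\operatorname{argmin}\{E(\tau_k,u)+R(z-z^{k-1}):\|z-z^{k-1}\|_1\le\varepsilon\}.\tag{5.1}$$

Minimization in a ball goes back to [9, 19]; see [20, 21] for related selection mechanisms. Its advantage here is that competitors may change both variables, so no strong convergence of $\nabla y$ is needed.

Minimizers exist by compactness of sublevels, and they satisfy (4.1). Let $S_\delta$ be the set of $(t,u)\in[0,T]\times K$ for which $u$ is $(\varepsilon-\delta)$-stable at time $t$.

**Elements of $S_0$ are separately stable.** Taking $\tilde z=z$ gives minimality in $y$. For semistability, test with $(y,z+\vartheta(\tilde z-z))$, where $\vartheta>0$ is small. Convexity and homogeneity give

$$E(t,u)\le(1-\vartheta)E(t,u)+\vartheta\big[E(t,y,\tilde z)+R(\tilde z-z)\big],$$

which is semistability.

**Property (H1).** By the triangle inequalities for $R$ and the norm, we may take $\delta_k=\|z^k-z^{k-1}\|_1$. The sum of these numbers is bounded by (4.3).

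**Properties (H2) and (H3).** Let $(\sigma_j,y_j,z_j)\in S_{\delta_j}$ converge to $(t,y,z)$, with $\delta_j\to0$. Let $(\tilde y,\tilde z)\in Q$ satisfy $\|\tilde z-z\|_1<\varepsilon$ and $R(\tilde z-z)<\infty$. The functions $\tilde z_j$ of Lemma 5 satisfy $\|\tilde z_j-z_j\|_1<\varepsilon-\delta_j$ for large $j$. Testing with $(\tilde y,\tilde z_j)$ gives

$$E(t,y,z)\le\liminf E(\sigma_j,y_j,z_j)\le\limsup E(\sigma_j,y_j,z_j)\le E(t,\tilde y,\tilde z)+R(\tilde z-z).$$

This proves (H2). The choice $(\tilde y,\tilde z)=(y,z)$ proves (H3).

Proposition 6 now yields a separately global solution satisfying (i).

**Proof of (ii).** Let $\Sigma$ consist of the times $t\in[0,T)$ with $\|z(t+)-z(t)\|_1\ge\varepsilon$. Add $0$ if $u_0$ is not $\varepsilon$-stable at time $0$. By (4.3), $\#\Sigma\le1+C/\varepsilon$.

By (2.2), the function

$$f(t)=E(t,u(t))+\operatorname{Diss}(z;[0,t])-\int_0^tP(t',u(t'))\,dt'$$

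is nonincreasing. Suppose $[t_1,t_2)\cap\Sigma=\emptyset$. Since $z$ is left-continuous, each point of $[t_1,t_2]$ has a relative neighbourhood on which the oscillation of $z$ is less than $\varepsilon$. For $\sigma<t$ in such a neighbourhood, $\varepsilon$-stability gives

$$E(\sigma,u(\sigma))\le E(\sigma,u(t))+R(z(t)-z(\sigma)).$$

Consequently,

$$0\le f(\sigma)-f(t)\le\int_\sigma^tP(t',u(t'))\,dt'-\big[E(t,u(t))-E(\sigma,u(t))\big].\tag{5.2}$$

The right side is at most $C\int_\sigma^t\lambda$, so $f$ is absolutely continuous on $[t_1,t_2]$.

Let $t\notin N$ be a Lebesgue point of $P(\cdot,u(\cdot))$ at which $f$ is differentiable. Divide (5.2) by $t-\sigma$ and let $\sigma\uparrow t$. Both terms on the right tend to $P(t,u(t))$, so $f'(t)=0$. Hence $f$ is constant on $[t_1,t_2]$.

**Proof of (iii).** Fix $t\in[0,T)$. Proposition 6 allows us to choose $a_i\uparrow t$, $b_i\downarrow t$ and $n_i\to\infty$ such that

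$$z_{n_i}(a_i)\to z(t),\qquad z_{n_i}(b_i)\to z(t+),\qquad e_{n_i}(a_i)\to E(t,u(t)).$$

If $t=0$, take $a_i=0$.

Each step of $z_{n_i}$ in $(a_i,b_i]$ has $L^1$-length at most $\varepsilon$, and their total length is at most $C$. Group them successively into maximal blocks of total length at most $\varepsilon$. Two adjacent blocks have total length greater than $\varepsilon$, so the number of blocks is bounded by some $M$ independent of $i$.

We obtain times $a_i=\sigma_i^0\le\dots\le\sigma_i^M=b_i$ such that the states $\zeta_i^j=z_{n_i}(\sigma_i^j)$ satisfy $\|\zeta_i^j-\zeta_i^{j-1}\|_1\le\varepsilon$. By (4.2),

$$E(\sigma_i^j,u_{n_i}(\sigma_i^j))+\sum_{l=1}^jR(\zeta_i^l-\zeta_i^{l-1})\le e_{n_i}(a_i)+C\int_{a_i}^{b_i}\lambda.$$

Extract a subsequence along which every $u_{n_i}(\sigma_i^j)$ converges in $K$. Lower semicontinuity of $E$ and $R$ gives (iii).

**Proof of (iv).** By induction in (5.1), $z^k=z_0$ whenever $\tau_k\le t_*$. Pass to the limit and use the left-continuity of $z$. ∎

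## 6. Proof of Theorem 2

Case (c) rests on the following estimate. It bounds the lack of strong convergence of the coefficients $X^\top X$ by the defect in a quartic energy.

**Lemma 7.** *Let $H_n\rightharpoonup H$ in $L^1(\Omega;\mathbb R^{k\times3})$ and $J_n\rightharpoonup J$ in $L^1(\Omega)$, with $J_n,J>0$ a.e. Suppose that $X_n=H_n/\sqrt{J_n}$ and $X=H/\sqrt J$ belong to $L^4$. Then*

$$\limsup_n\Big[\|X_n^\top X_n-X^\top X\|_2^2-2\int_\Omega\big(|X_n|^4-|X|^4\big)\Big]\le0.$$

*Proof.* Put $f_n=|X_n|^2$, $f=|X|^2$ and

$$L_n=\frac{2H}{J}:(H_n-H)-\frac{|H|^2}{J^2}(J_n-J).$$

Expanding gives $f_n-f-L_n=|X_n-\sqrt{J_n/J}\,X|^2$. For every real $\vartheta$ we have $f\,|X_n-\vartheta X|^2\ge ff_n-(X:X_n)^2$. Therefore

$$\begin{aligned}
2(f_n^2-f^2-2fL_n)&=2(f_n-f)^2+4f(f_n-f-L_n)\\
&\ge(f_n-f)^2+4ff_n-4(X:X_n)^2\\
&=|X_n-X|^2|X_n+X|^2\\
&\ge|X_n^\top X_n-X^\top X|^2.
\end{aligned}$$

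The last step holds because $X_n^\top X_n-X^\top X$ is the symmetric part of $(X_n-X)^\top(X_n+X)$.

Integrate this over $\Omega_j=\{|H|\le j,\ J\ge1/j\}$. Weak convergence gives $\int_{\Omega_j}fL_n\to0$. On the complement use

$$|X_n^\top X_n-X^\top X|^2\le2f_n^2+2f^2=2(f_n^2-f^2)+4f^2.$$

The upper limit in the statement is thus at most $4\int_{\Omega\setminus\Omega_j}|X|^4$. Let $j\to\infty$. ∎

### Reduction to closedness

The scheme (2.3) satisfies

$$E(\tau_k,u^k)+R(z^k-z^{k-1})\le I(\tau_k,z^{k-1})\le E(\tau_k,u^{k-1}).\tag{6.1}$$

In particular, (4.1) holds. Define

$$S_\delta=\{(t,u)\in[0,T]\times K:\ u\text{ is semistable at }t,\ E(t,u)\le I(t,z)+\delta\}.$$

Each $u^k$ with $k\ge1$ is semistable at $\tau_k$, by subadditivity of $R$. Applying (6.1) at step $k+1$ gives

$$E(\tau_{k+1},u^k)-I(\tau_{k+1},z^k)\le d_{k+1}.$$

By (3.2) and (4.3), property (H1) holds with $\delta_k=d_{k+1}+C(\Lambda(\tau_{k+1})-\Lambda(\tau_k))$. Thus a single interpolant is almost stable in both variables, and the regularization of [8] is not needed.

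By Proposition 6, it remains to prove (H2) and, outside the exceptional case, (H3).

From now on, let $u_n=(y_n,z_n)$ denote a sequence of states with

$$(\sigma_n,u_n)\in S_{\delta_n},\qquad\delta_n\to0,\qquad(\sigma_n,u_n)\to(t,u),\qquad u=(y,z).$$

We may pass to subsequences freely. Write $w_n=w[y_n]$ and $w=w[y]$.

In all three cases, $Q=Y\times(Z\cap W^{1,\alpha})$, and a set is bounded exactly when $\int w[y]+\|y\|_1+\|\nabla z\|_\alpha$ is bounded on it. This is immediate in (a). It follows from Lemma 4 in (b), and from $|X\xi|^2\le|X|^4+|\xi|^4$ in (c). Hence (L3) applies to all the mixed pairs used below.

Testing almost-minimality with $y$ gives

$$\int\gamma(z_n)(w_n-w)+D(y_n,z_n)-D(y,z_n)\le o(1).\tag{6.2}$$

### Step 1: the coupling converges

We claim that

$$D(y_n,\zeta_n)-D(y,\zeta_n)\to0\quad\text{for every sequence }(\zeta_n)\subset Z\text{ bounded in }W^{1,\alpha}.\tag{6.3}$$

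*Case (a).* The difference is zero.

*Case (b).* By Lemma 4, $\nabla y_n\to\nabla y$ uniformly, with values in a compact subset of $GL_+$. Convexity and the growth bound give

$$|\phi(\xi)-\phi(\xi')|\le C(1+|\xi|+|\xi'|)^{\alpha-1}|\xi-\xi'|.$$

On that compact set we therefore have $|\Phi(F,\xi)-\Phi(F',\xi)|\le C|F-F'|(1+|\xi|^\alpha)$. This proves (6.3).

*Case (c).* Put

$$X_n=X(\nabla y_n),\qquad A_n=X_n^\top X_n,\qquad B_n=\nabla z_n\otimes\nabla z_n,$$

and define $X,A,B$ in the same way from $(y,z)$. Along a subsequence, the limits

$$\mu=\lim\int(|X_n|^4-|X|^4),\qquad\nu=\lim\int(|\nabla z_n|^4-|\nabla z|^4)$$

exist.

Apply Lemma 7 with $H_n=\operatorname{cof}\nabla y_n$ and with $J_n=1$ or $J_n=\det\nabla y_n$, according to the choice of $X$. Apply it again with $H_n=(\nabla z_n)^\top$ and $J_n=1$. We obtain $\mu,\nu\ge0$ and

$$\limsup\|A_n-A\|_2^2\le2\mu,\qquad\limsup\|B_n-B\|_2^2\le2\nu.$$

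The mixed term $M_n=\int(A_n-A):(B_n-B)$ thus satisfies $\limsup|M_n|\le2\sqrt{\mu\nu}$. We also have the identity

$$D(y_n,z_n)-D(y,z_n)-D(y_n,z)+D(y,z)=\eta M_n.\tag{6.4}$$

*First we use minimality in $y$.* Write

$$\begin{aligned}
\int\gamma(z_n)(w_n-w)={}&\int(\gamma(z_n)-\gamma_0)(w_n-w)+\gamma_0\int\big(W_0(\nabla y_n)-W_0(\nabla y)\big)\\
&+a\gamma_0\int(|X_n|^4-|X|^4).
\end{aligned}$$

The first two terms on the right have nonnegative lower limits, by (3.1) and the polyconvexity of $W_0$. So does $D(y_n,z)-D(y,z)$, by (3.1). Combining (6.2) and (6.4) gives

$$a\gamma_0\mu\le2\eta\sqrt{\mu\nu}.\tag{6.5}$$

*Next we use semistability.* Take the competitors $\tilde z_n$ of Lemma 5 for $\tilde z=z$. Since $\alpha=4$, both $z_n$ and $\tilde z_n$ converge uniformly to $z$. Hence $\int(\gamma(z_n)-\gamma(\tilde z_n))w_n\to0$.

Also $D(y_n,\tilde z_n)-D(y_n,z)\to0$, because $\tilde z_n\to z$ in $W^{1,4}$ and $(A_n)$ is bounded in $L^2$. The dissipation and the difference of the loads tend to zero. Semistability therefore gives

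$$D(y_n,z_n)-D(y_n,z)\le o(1).$$

Convexity of $\xi\mapsto|X\xi|^2$ gives $\liminf[D(y,z_n)-D(y,z)]\ge b\nu$. With (6.4), this yields

$$b\nu\le2\eta\sqrt{\mu\nu}.\tag{6.6}$$

Multiplying (6.5) and (6.6) gives $ab\gamma_0\,\mu\nu\le4\eta^2\mu\nu$. Since $4\eta^2<ab\gamma_0$, we get $\mu\nu=0$, and then $\mu=0$ by (6.5). Thus $A_n\to A$ in $L^2$, which proves (6.3).

### Step 2: the elastic densities converge

By (6.2), (6.3) and (3.1),

$$\int\gamma(z_n)w_n\to\int\gamma(z)w.$$

Let $(\omega_n)$ be uniformly bounded, with $\omega_n\to\omega$ in measure. For large $L$, both weights $L\gamma(z_n)\pm\omega_n$ are nonnegative. Apply (3.1) to each and subtract $L$ times the preceding limit. This gives

$$\int\omega_nw_n\to\int\omega w.\tag{6.7}$$

### Step 3: semistability

Let $\tilde z\in Z\cap W^{1,\alpha}$ with $R(\tilde z-z)<\infty$.

Suppose first that $R$ is finite or $\alpha>3$, and take $\tilde z_n$ from Lemma 5. By (6.3) and (6.7),

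$$E(\sigma_n,y_n,\tilde z_n)+R(\tilde z_n-z_n)\to E(t,y,\tilde z)+R(\tilde z-z).$$

Semistability of $u_n$ and lower semicontinuity give

$$E(t,u)\le\liminf E(\sigma_n,u_n)\le\limsup E(\sigma_n,u_n)\le E(t,y,\tilde z)+R(\tilde z-z).$$

Thus $u$ is semistable. Choosing $\tilde z=z$ proves (H3).

Now consider the exceptional case: (a), with $R$ irreversible and $\alpha\le3$. We use $\tilde z_n=\min(\tilde z,z_n)$, a truncation familiar from phase-field fracture [11]. Since $\tilde z\le z$, we have $\tilde z_n\rightharpoonup\tilde z$ and $\max(\tilde z,z_n)\rightharpoonup z$ in $W^{1,\alpha}$. Moreover,

$$\int\phi(\nabla\tilde z_n)-\int\phi(\nabla z_n)=\int\phi(\nabla\tilde z)-\int\phi(\nabla\max(\tilde z,z_n)).$$

The upper limit of this expression is at most $\int\phi(\nabla\tilde z)-\int\phi(\nabla z)$. All other terms in the semistability inequality converge, by (6.7), (L3) and the continuity of $R_0$. Hence $u$ is semistable in this case too.

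### Step 4: minimality of the deformation

Fix $\tilde y\in Y$. Almost-minimality, (6.3) and (6.7) give

$$\int\gamma(z)w-\ell(t,u)\le\int\gamma(z)w[\tilde y]-\ell(t,\tilde y,z)+\liminf\big[D(\tilde y,z_n)-D(y,z_n)\big].$$

It suffices to show that the bracket tends to $D(\tilde y,z)-D(y,z)$. In case (a), both expressions vanish.

In cases (b) and (c), property (H3), together with (6.3) and (6.7), gives $D(y,z_n)\to D(y,z)$. We apply Visintin's theorem [25]: if $f(x,\xi)\ge0$ is a Carathéodory function strictly convex in $\xi$, if $\xi_n\rightharpoonup\xi$ in $L^1$, and if $\int f(x,\xi_n)\to\int f(x,\xi)<\infty$, then $\xi_n\to\xi$ and $f(\cdot,\xi_n)\to f(\cdot,\xi)$ in $L^1$.

Take $f(x,\xi)=\Phi(\nabla y(x),\xi)$. Since $f\ge c|\xi|^\alpha-C$, Vitali's theorem gives $\nabla z_n\to\nabla z$ in $L^\alpha$. The density $\Phi(\nabla\tilde y,\xi)$ is bounded by an integrable function of $x$ plus $C|\xi|^\alpha$. Hence $D(\tilde y,z_n)\to D(\tilde y,z)$.

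This proves (H2). Proposition 6 completes the proof of Theorem 2. ∎

## 7. Limits of the results

1. For irreversible damage with an Eulerian gradient, we still need $r>3$.

2. For limits of the staggered scheme we prove only the energy inequality. We do not know whether the condition $4\eta^2<ab\gamma_0$ can be removed.

3. For compressible materials of type (P), we treat $\Phi_2$ and $\Phi_3$ but not $\Phi_1$. Here the direct method meets a real obstruction. Along the rank-one line $F(t)=\mathrm{Id}+t(\vartheta,1,0)\otimes(1,-1,0)$,
$$\frac{d^2}{dt^2}\Big|_{t=0}|F(t)^{-\top}e_1|^\alpha=\alpha\vartheta\big((\alpha+2)\vartheta-2\big),$$
which is negative for small $\vartheta>0$. So if $W$ is $C^2$ near the identity, $F\mapsto\gamma(z)W(F)+|F^{-\top}\xi|^\alpha$ is not rank-one convex when $\xi$ is a large multiple of $e_1$.
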